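\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\nH}{\mathbb H}
\newcommand{\nV}{\mathbb V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title[Runaway in a two-layer model]{Stable runaway in the two-layer model of
homogeneous baroclinic turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the doubly periodic two-layer quasi-geostrophic model driven by a
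uniform vertical shear, with no symmetry imposed on the solutions. The model has
been conjectured to be dissipative. Its unstable plane waves are exact solutions,
so the substantial question is whether typical solutions stay bounded. We prove
that they need not. On sufficiently narrow tori, for any bottom drag and
arbitrarily small viscosity, the fastest growing wave attracts an open set of
solutions, whose energy and heat flux grow exponentially for all time. The same
holds, for an open set of parameters, on every torus whose zonal period exceeds
both its meridional period and the deformation wavelength. In these cases an
arbitrarily weak noise that excites the wave sends every solution to infinity
almost surely, and there is no stationary measure. On wide tori we show that the
wave attracts only a meagre set. The main tool is a strict Lyapunov functional,
equivalent to the enstrophy, for the inviscid equations linearized about
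non-monotone jets.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to examine whether homogeneous baroclinic turbulence
must reach a statistical equilibrium. The standard setting for this turbulence is
the two-layer model of Phillips \cite{Ph}, in the doubly periodic form due to
Haidvogel and Held \cite{HH}. A uniform vertical shear supplies energy. The
equations are integrated until the eddies appear statistically steady, and the
heat flux and the jets of that state are then measured \cite{Pa,TY}. Nothing in
the model limits the supply of energy, so equilibration has to come from the
nonlinearity. We will show that the nonlinearity can fail to provide it, and that
the shape of the domain plays a decisive part.

We use the nondimensional equations of \cite{FPTZ}. With $A=-\Delta$ and
$J(\psi,q)=\psi_xq_y-\psi_yq_x$, they are
\begin{subequations}\label{model}
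\begin{align}
\partial_tq_1+J(\psi_1,q_1)&=-\partial_xq_1-(\beta+\tfrac12)\partial_x\psi_1
 +\kappa_T\hat\psi+\nu A^m\psi_1,\\
\partial_tq_2+J(\psi_2,q_2)&=-(\beta-\tfrac12)\partial_x\psi_2+\kappa_MA\psi_2
 -\kappa_T\hat\psi+\nu A^m\psi_2,\\
q_1=-A\psi_1-\hat\psi,\quad q_2&=-A\psi_2+\hat\psi,\quad
 \hat\psi=\tfrac12(\psi_1-\psi_2).
\end{align}
\end{subequations}
The unknowns have mean zero on the torus $\Omega$ with zonal period $L_x$ and
meridional period $L_y$. Lengths are measured in deformation radii. The bottom
drag $\kappa_M$ and the thermal damping $\kappa_T$ are nonnegative, $\beta$ is
real, and $\nu>0$. We fix $m\ge2$. The case $m=2$ is ordinary viscosity, and $m=3$
is the hyperviscosity of \cite{Pa}.

Global well-posedness for systems of this type is due to Onica and Panetta
\cite{OP}. Farhat, Panetta, Titi and Ziane \cite{FPTZ} took up the conjecture,
drawn from the simulations in \cite{Pa}, that all solutions are eventually bounded
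and that there is a finite-dimensional global attractor. They proved it for
$m>5/2$ and for solutions that are odd in $y$, by methods developed for the
Kuramoto--Sivashinsky equation.

The symmetry cannot simply be dropped. The Jacobians vanish on functions of $x$
alone, so an unstable plane wave solves the nonlinear equations and grows forever.
This observation is not new. In convection such waves are called elevator modes
\cite{BG,Cal}, and they also occur in models with backscatter \cite{PRY}. They are
usually regarded as harmless, because secondary instabilities are expected to
destroy them \cite{Cal,GX}. In the two-layer model these instabilities are a
proposed origin of zonal jets \cite{BKP}. On the other hand, some recent
simulations of periodic convection show elevator modes taking over from random
data \cite{WDH}. The form of the conjecture that matters for simulations is
therefore that \emph{typical} solutions of \eqref{model} stay bounded, or that
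there is a stationary state once a little noise is added.

We disprove both statements. Say that a solution \emph{runs away} if it is
asymptotic to the fastest growing $y$-independent wave. The precise definition is
in section 2.
\begin{enumerate}
\item For every $\kappa_M>0$ and all but countably many $L_x$, the data that run
away form a nonempty open set whenever $L_y\le L_0$ and $|\beta|,\kappa_T,\nu$ are
small. The width $L_0$ does not shrink as $\nu\to0$. The same conclusion holds,
for an open set of parameters, on every torus with $L_x>2\pi$ and $L_y<L_x$. Any
datum whatever runs away after a large enough multiple of the wave is added to it
(Theorem \ref{main} and Corollary \ref{cor}).
\item In all these cases, under any smooth additive white-in-time noise that
excites the wave, every solution tends to infinity almost surely. There is no
stationary measure (Theorem \ref{noise}).
\item If $L_y$ is large, the data that run away form a meagre set. For a nearly
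barotropic wave of wavelength $L_x$, the change from open to meagre takes place at
the square $L_y=L_x$ (Theorem \ref{wide}).
\end{enumerate}
We do not prove that typical solutions are bounded on wide tori. For the large
squares used in \cite{Pa} that question remains open, although (3) shows that the
dominant wave does not obstruct it.

A wave of amplitude $\alpha$ is a non-monotone shear flow at Reynolds number of
order $\alpha$, and $\alpha\to\infty$. Its stability is thus an inviscid matter.
For one layer, the flow $\sin x$ has been studied since Meshalkin and Sinai
\cite{MS}. Its linear damping was proved in \cite{LX,WZZ}, and its nonlinear
stability at high Reynolds number on non-square tori in \cite{CJWZ}. More general
non-monotone flows are treated in \cite{BCJ1,BCJ2} under a spectral assumption.
These results do not apply here. A wave that extracts energy has a phase shift
between the layers, so the jets in the two layers have different critical points
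and there is no Arnold functional. The profile also changes in time, because other
unstable waves grow along with the dominant one.

We construct instead a quadratic form, equivalent to the enstrophy, which strictly
decreases under the linearized inviscid flow. It is obtained from a positive
commutator in the manner of Morawetz \cite{Mo}. Related methods were used for
monotone flows in \cite{Z,GNRS}. At a critical point of the jet the commutator
degenerates, and the missing positivity comes from the nonlocal term. This is the
effect behind the vorticity depletion found in \cite{BM}. Viscosity then converts
the inviscid decay into a damping rate that grows with $\alpha$, as in the theory
of enhanced dissipation \cite{CKRZ}.

Section 2 describes the growing waves, and section 3 collects notation and a
symbolic calculus. The Lyapunov functional is built in section 4. We apply it to
the deterministic equations in section 5 and to the randomly forced ones in
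section 6. Section 7 treats wide domains. An elementary inequality used in
section 4 is proved in the appendix.

\section{The linear problem}

Consider solutions of \eqref{model} of the form
$\re\big((\psi_1,\psi_2)e^{ikx+\lambda t}\big)$ with $k>0$. In this section
$\psi_i$ and $q_i$ denote complex amplitudes, and $\psi_b=\frac12(\psi_1+\psi_2)$.
Adding and subtracting the two equations, we find that $(\psi_b,\hat\psi)$ is an
eigenvector, with eigenvalue $\lambda+ik/2$, of
\begin{equation}\label{matrix}
M_k=\begin{pmatrix}
\dfrac{i\beta}{k}-\dfrac{\kappa_M}{2}-\nu k^{2m-2}&\dfrac{\kappa_M-ik}{2}\\[3mm]
\dfrac{ik(1-k^2)+\kappa_Mk^2}{2(1+k^2)}&
\dfrac{ik\beta-\kappa_T-\frac12\kappa_Mk^2-\nu k^{2m}}{1+k^2}
\end{pmatrix}.
\end{equation}
Let $\sigma(k)$ be the larger of the real parts of its eigenvalues. The diagonal
entries have nonpositive real parts. Hence at most one eigenvalue lies in the open
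right half-plane, and it is simple. The product of the off-diagonal entries is
$O(k)$, so $\limsup_{k\to0}\sigma(k)\le0$.

Solutions of \eqref{model} satisfy the energy identity
\begin{multline}\label{energy}
\frac12\frac d{dt}\Big(\sum_i\|\nabla\psi_i\|^2+2\|\hat\psi\|^2\Big)
+\kappa_M\|\nabla\psi_2\|^2+2\kappa_T\|\hat\psi\|^2\\
+\nu\sum_i\|A^{m/2}\psi_i\|^2=\frac12\int_\Omega\psi_1\,\partial_x\psi_2 ,
\end{multline}
whose right side is the heat flux. Applied to a wave, it gives
$\sigma(k)\le1/(4k)$ for all values of the parameters. Our standing assumption is
\begin{itemize}
\item[(W)] the maximum $\sigma$ of $\sigma(k)$ over $k\in(2\pi/L_x)\mathbb N$ is
positive and is attained at only one wavenumber $k_*$.
\end{itemize}
The corresponding solution is the \emph{dominant wave}. The potential vorticities
of its multiples and translates form a real plane $E_*$. Let $\cL$ be the linear
part of \eqref{model}, and let $\tilde q$ be $q$ minus its average in $y$. A
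solution \emph{runs away} if, in $L^2$ as $t\to\infty$,
\begin{equation}\label{run}
q(t)=e^{t\cL}w+o(e^{\sigma t})\quad\text{for some }w\in E_*\setminus\{0\},
\qquad\text{and}\qquad\tilde q(t)\to0 .
\end{equation}
We write $\cR$ for the set of initial data of such solutions. By \eqref{energy},
their energy and heat flux are asymptotic to positive multiples of
$e^{2\sigma t}$.

We will sometimes require that, in the dominant wave, potential vorticity and
streamfunction be negatively correlated in each layer:
\begin{itemize}
\item[(C)] $\re(q_i\overline{\psi_i})<0$ for $i=1,2$.
\end{itemize}
Since the bound $\sigma(k)\le1/(4k)$ is uniform, (W) and (C) are open conditions
on $(\beta,\kappa_M,\kappa_T,\nu)$, and the dominant wave depends continuously on
these parameters. This remains true at $\nu=0$. We now give two families of
examples.

First let $\beta=\kappa_T=\nu=0$ and $\kappa_M>0$. The amplitudes satisfy
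\[
(\lambda+ik)q_1=-\tfrac{ik}2\psi_1,\qquad
\lambda q_2=(\tfrac{ik}2+\kappa_Mk^2)\psi_2 .
\]
If $\psi_1=0$, then $\lambda=-ik$ and the second equation fails. If $\psi_2=0$,
then $\lambda=0$ and the first fails. So we may set $z_i=-2q_i/\psi_i$. With
$s=1+2k^2$ we obtain
\begin{equation}\label{zz}
(\lambda+ik)z_1=ik,\qquad\lambda z_2=-ik-2\kappa_Mk^2,\qquad(s-z_1)(s-z_2)=1 .
\end{equation}
If $\lambda$ were imaginary, then $z_1$ and $z_2$ would be real, against the
second equation. For $\kappa_M=0$ and $k<1$ the eigenvalues of $M_k$ are
$\pm\frac k2\sqrt{(1-k^2)/(1+k^2)}$. By continuity, $\sigma(k)>0$ for all $k>0$
and $\kappa_M>0$, and $\sigma(k)$ is real analytic. It tends to zero at infinity,
so $\sigma(jk)-\sigma(j'k)$ does not vanish identically when $j\ne j'$. Thus (W)
holds for all but countably many $L_x$.

The first two equations of \eqref{zz} give $\re(z_2-z_2/z_1)=1$. The third can be
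written $z_2/z_1=z_2/s-1+(s^2-1)/(sz_1)$. Together they yield
\[
\re z_2=(s+1)\re(1/z_1).
\]
So $\re z_1$ and $\re z_2$ have the same sign. They cannot both be nonpositive,
since then $|s-z_1||s-z_2|\ge s^2>1$. Hence (C) holds, and we have the following.

\begin{proposition}\label{ex1}
Let $\kappa_M>0$. For all $L_x$ outside a countable set, \textup{(W)} and
\textup{(C)} hold at $\beta=\kappa_T=\nu=0$, and therefore whenever
$|\beta|+\kappa_T+\nu$ is small enough.
\end{proposition}

Next let $\beta=\kappa_M=0$. Put $d_1=\nu k^{2m-2}$ and
$d_2=(\kappa_T+\nu k^{2m})/(1+k^2)$. The eigenvalues $\eta$ of $M_k$ solve
\[
(\eta+d_1)(\eta+d_2)=\frac{k^2(1-k^2)}{4(1+k^2)} .
\]
There is a root in the right half-plane, necessarily real, exactly when
\[
\gamma(k):=k^2+4\nu k^{2m-4}(\kappa_T+\nu k^{2m})<1 .
\]
The function $\gamma$ increases with $k$ and with $\nu$. For the positive root,
the two rows of \eqref{matrix} give
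\[
\frac{|\hat\psi|}{|\psi_b|}=\frac{2(\eta+d_1)}k
=\frac{k(1-k^2)}{2(1+k^2)(\eta+d_2)} .
\]
The last expression is at most $1/\kappa_T$. The product of the two expressions is
at most $(1-k^2)/k^2$, because $d_1/d_2\le(1+k^2)/k^2$.

\begin{proposition}\label{ex2}
Let $\beta=\kappa_M=0$ and $k=2\pi/L_x$. If $\gamma(k)<1<\gamma(2k)$, then
\textup{(W)} holds with $k_*=k$, and the dominant wave satisfies
$|\hat\psi|/|\psi_b|\le\min\{1/\kappa_T,\sqrt{1-k^2}/k\}$.
\end{proposition}

\section{Function spaces and notation}

Let $\nH$ be the space of pairs of real $L^2(\Omega)$ functions with mean zero,
with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let $\nV^s$ be the
corresponding Sobolev space, with norm $\|q\|_s=\|A^{s/2}q\|$. The letters $c$ and
$C$ denote positive constants that may change from line to line. We write
$\jp s=(1+s^2)^{1/2}$. The streamfunction is
\[
\psi=Rq=-Gq,\qquad G=(A+N)^{-1},\qquad
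N=\tfrac12\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\]
With $B(f,g)_i=J((Rf)_i,g_i)$, system \eqref{model} becomes
$\partial_tq=\cL q-B(q,q)$. Integration by parts and the Sobolev embedding give
\begin{equation}\label{B}
(B(f,g),h)=-(B(f,h),g),\qquad|(B(f,g),h)|\le C\|f\|_{1/2}\|g\|_1\|h\| .
\end{equation}
If $f$ is independent of $y$, then $\|f\|_{1/2}$ may be replaced by $\|f\|$. Since
$m\ge2$,
\begin{equation}\label{L}
\cL=-\nu A^{m-1}+\cL_1,\qquad
(\cL q,q)\le-c\|q\|_{m-1}^2+C\|q\|^2,
\end{equation}
where $\cL_1$ is a Fourier multiplier of order at most $2m-3$. The usual Galerkin
argument \cite{T}, based on \eqref{B} and \eqref{L}, gives for each datum in $\nH$
a unique solution in $C([0,T];\nH)\cap L^2(0,T;\nV^{m-1})$ for every $T$. The
solution operators $S(t)$ are Fr\'echet differentiable on $\nH$. The identities
for quadratic forms used below are justified by Fourier truncation.

On functions $f(x)e^{i\ell y}$ with $\ell>0$, the operator $A$ acts as $K^2$,
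where $K=(D^2+\ell^2)^{1/2}$ and $D=-i\partial_x$. We also write $K$ for the symbol
$(\xi^2+\ell^2)^{1/2}$. We use the Weyl calculus on the circle, with $\ell$ as a
parameter bounded away from zero. A family $h(x,\xi)$, periodic in $x$, belongs to
$S^\mu$ if $|\partial_x^i\partial_\xi^jh|\le C_{ij}K^{\mu-j}$ uniformly in $\ell$.
For $h=\sum_jh_j(\xi)e^{ijx}$, with $j\in(2\pi/L_x)\mathbb Z$, set
\[
\Op(h)e^{i\xi x}=\sum_jh_j(\xi+j/2)e^{i(\xi+j)x}.
\]
Real symbols give self-adjoint operators. Schur's test gives, for every $s$,
\begin{equation}\label{bdd}
|(\Op(h)f,g)|\le C\|K^sf\|\,\|K^{\mu-s}g\|,\qquad h\in S^\mu .
\end{equation}
The product $\Op(h)\Op(g)$ has the symbol
$\sum_{j,j'}h_j(\xi+j'/2)g_{j'}(\xi-j/2)e^{i(j+j')x}$. Taylor's formula then gives
the following expansions, in which we identify operators with their symbols. Here
$h,b\in S^\mu$, $g\in S^{\mu'}$, $b=b(\xi)$, and $u,w$ are smooth functions of $x$.
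\begin{align}
\Op(h)\Op(g)&=hg+\tfrac1{2i}(h_\xi g_x-h_xg_\xi)&&\bmod S^{\mu+\mu'-2},\label{c1}\\
i[u,\Op(h)]&=-u'h_\xi+\tfrac1{24}u'''h_{\xi\xi\xi}&&\bmod S^{\mu-5},\label{c2}\\
u\,b(D)\,w&=uwb+\tfrac1{2i}(uw'-u'w)b_\xi\notag\\
&\qquad-\tfrac18(uw''-2u'w'+u''w)b_{\xi\xi}&&\bmod S^{\mu-3}.\label{c3}
\end{align}
We write $\equiv$ for equality modulo $S^{-4}$. In particular $G\equiv K^{-2}I$.
Each of our estimates involves only finitely many derivatives of the coefficients,
so its constant is uniform on a neighborhood of them in $C^\infty$.

\section{A Lyapunov functional for the inviscid problem}

Let $p$ be a smooth element of $\nH$ that is independent of $y$. Its
\emph{profile} is the pair of diagonal matrices $v,P$ with entries
$v_i=\partial_x(Rp)_i$ and $P_i=\partial_xp_i$. Then
\[
B(p,fe^{i\ell y})+B(fe^{i\ell y},p)=i\ell\,(\cT f)e^{i\ell y},\qquad\cT=v+PG .
\]
If $\partial_tf=-i\cT f$ and $H$ is self-adjoint, then
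$\frac d{dt}(Hf,f)=(\cC(H)f,f)$, where $\cC(H)=i(\cT^*H-H\cT)$. We look for a
self-adjoint $H$ with symbol in $S^0$ such that
\begin{equation}\label{goal}
H\ge c,\qquad\cC(H)\le-cK^{-3}.
\end{equation}

Suppose that $H$ is diagonal modulo $S^{-4}$, with real entries in $S^0$. Then
$\cC(H)$ is also diagonal modulo $S^{-4}$, because the layers are coupled only
through $G-K^{-2}I$. We drop the layer index and call the entry $h$. Applying
\eqref{c2} to $v$, and \eqref{c1} to $K^{-2}PH$ and its adjoint, we get
\begin{equation}\label{C}
\cC(H)\equiv-(v'+P'K^{-2})h_\xi+\tfrac1{24}v'''h_{\xi\xi\xi}-2\xi K^{-4}(Ph)_x .
\end{equation}

We first treat large $\ell$, under the assumption that in each layer
\begin{equation}\label{crit}
Pv''>0\quad\text{at every zero of }v' .
\end{equation}
For a wave with $q_i=\zeta\psi_i$ we have $P=(\re\zeta)v+(\im\zeta)v'/k$ and
$v''=-k^2v$. So (C) implies \eqref{crit}. By \eqref{crit} there are $\mu\in(0,1]$
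and $C_0$ such that
\[
\rho=(P^2+v'^2)^{-1/2},\quad n_1=(v''^2+v'^2)^{1/2},\quad
n_2=(Pv''-\mu v''^2+C_0v'^2)^{1/2}
\]
are smooth and positive. The same $\mu$ and $C_0$ serve for all nearby profiles.
The reason for choosing $\rho$ is that
\begin{equation}\label{rho}
(P\rho)'=\rho^3(P'v'-Pv'')\,v'
\end{equation}
is a smooth multiple of $v'$.

Let $a_0$ and $\chi_0$ be the functions of Lemma \ref{app} for this $\mu$, and set
$a(\xi)=a_0(\xi/\ell)$ and $\chi(\xi)=\ell^{-1}\chi_0(\xi/\ell)$. Then $a\in S^0$,
$\chi\in S^{-1}$, $\xi a\ge0$, $a_\xi\ge c\ell^2K^{-3}$, and
\begin{equation}\label{Wpos}
W:=(a_\xi\chi)_\xi-a_\xi\chi^2-\tfrac14a_{\xi\xi\xi}+2\mu\,\xi aK^{-4}\ge cK^{-3},
\qquad W\in S^{-3}.
\end{equation}
In each layer we define
\begin{equation}\label{H}
H=\Op(\Lambda\rho+v'a).
\end{equation}
We fix $\Lambda$ so large that $H\ge c$ for all $\ell\ge1$, which is possible by
\eqref{bdd}.

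Below, $e$ stands for an element of $S^{-3}$ that may change from line to line.
From \eqref{C} and \eqref{rho},
\begin{equation}\label{C1}
-\cC(H)\equiv v'^2a_\xi+2Pv''\,\xi aK^{-4}+v'e .
\end{equation}
To use the first term we complete a square. Let
$Z=a_\xi^{1/2}(D)\,\big(v'+i\chi(D)v''\big)$, where $v'$ and $v''$ act by
multiplication. By \eqref{c3},
\begin{align*}
v'\,a_\xi(D)\,v'&\equiv v'^2a_\xi+\tfrac14v''^2a_{\xi\xi\xi}+v'e,\\
iv'\,(a_\xi\chi)(D)\,v''-iv''\,(a_\xi\chi)(D)\,v'&\equiv-v''^2(a_\xi\chi)_\xi+v'e,\\
v''\,(a_\xi\chi^2)(D)\,v''&\equiv v''^2a_\xi\chi^2 .
\end{align*}
The left sides add up to $Z^*Z$. Substituting in \eqref{C1}, we obtain
\[
-\cC(H)\equiv Z^*Z+v''^2W+2(Pv''-\mu v''^2)\xi aK^{-4}+v'e .
\]
We may replace $v''^2$ by $n_1^2$, and $Pv''-\mu v''^2$ by $n_2^2$, since this only
changes $e$. Using \eqref{c1} once more,
\begin{equation}\label{C2}
-\cC(H)\equiv Z^*Z+n_1W(D)n_1+2n_2\,(\xi aK^{-4})(D)\,n_2+\Op(e)v' .
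\end{equation}

The third operator on the right is nonnegative. By \eqref{Wpos}, and \eqref{bdd}
for the symbol $1/n_1$, the quadratic form of the second is at least
$c\|K^{-3/2}n_1f\|^2\ge c\|K^{-3/2}f\|^2$. For the fourth, the bounds
$a_\xi\ge c\ell^2K^{-3}$ and $|\chi|\le C/\ell$ give
\[
\|K^{-3/2}v'f\|\le C\ell^{-1}\big(\|Zf\|+\|K^{-3/2}f\|\big),
\]
and therefore
\[
|(\Op(e)v'f,f)|\le C\|K^{-3/2}v'f\|\,\|K^{-3/2}f\|
\le C\ell^{-1}\big(\|Zf\|^2+\|K^{-3/2}f\|^2\big).
\]
The remainder in $S^{-4}$, which includes the coupling of the layers, contributes
at most $C\|K^{-2}f\|^2\le C\ell^{-1}\|K^{-3/2}f\|^2$. Summing over the layers,
\[
-(\cC(H)f,f)\ge(1-C/\ell)\|Zf\|^2+(c-C/\ell)\|K^{-3/2}f\|^2 .
\]
This establishes the next result.

\begin{proposition}\label{short}
Let a profile satisfy \eqref{crit} in both layers. There are $\ell_0\ge1$ and a
$C^\infty$ neighborhood of it such that, for every profile in the neighborhood and
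every $\ell\ge\ell_0$, the operator \eqref{H} formed from that profile satisfies
\eqref{goal}. The constants are uniform.
\end{proposition}

For a barotropic wave we can reach every $\ell$ larger than its wavenumber. Let
$k=2\pi/L_x$, and consider the profile
\begin{equation}\label{baro}
v_1=v_2=2\sin kx,\qquad P_i=-k^2v_i .
\end{equation}
Then $\cT=v\,w(D)$ with $w=I-k^2G$, and the barotropic and baroclinic components
decouple. On $e^{inkx}$ the multiplier $w$ equals
\[
w_n=1-\frac1{n^2+\theta},\qquad
\theta=\frac{\ell^2}{k^2}\ \text{ or }\ \theta=\frac{\ell^2+1}{k^2},
\]
according to the component. Fix $\ell>k$, so that $0<w_0\le w_n<1$. In terms of
the Fourier coefficients $g_n$ of $wf$, the equation $\partial_tf=-i\cT f$ reads
\begin{equation}\label{rec}
\dot g_n=w_n(g_{n+1}-g_{n-1}).
\end{equation}
It conserves $(wf,f)=L_x\sum|g_n|^2/w_n$.

Let $\phi(s)=s/\jp s$ and $a_n=\phi((n+\frac12)/R_0)$, with $R_0$ large. For
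$I=\sum a_n\re(g_n\overline{g_{n+1}})$, summation by parts gives
\begin{align*}
\dot I&=\sum w_n\re\big[(g_{n+1}-g_{n-1})
 (a_n\overline{g_{n+1}}+a_{n-1}\overline{g_{n-1}})\big]\\
&=-\frac12\sum w_n(a_n-a_{n-1})|g_{n+1}+g_{n-1}|^2-\sum b_n|g_n|^2 ,
\end{align*}
where
\begin{gather*}
4b_n=(w_{n+1}+w_{n-1})T_n+(w_{n+1}-w_{n-1})S_n,\\
T_n=-a_{n+1}+3a_n-3a_{n-1}+a_{n-2},\qquad S_n=-a_{n+1}+3a_n+3a_{n-1}-a_{n-2}.
\end{gather*}
The first sum is nonnegative. We claim that $b_n\ge c\jp n^{-3}$. Since
$b_{-n}=b_n$, we may take $n\ge0$. Then $w_{n+1}\ge w_{n-1}$. Also $S_0=0$, and for
$n\ge1$ we have $a_{n+1}\le3a_n$ and $a_{n-2}\le3a_{n-1}$, so $S_n\ge0$. Moreover
$T_n=-R_0^{-3}\phi'''(s')$ for some $s'$ within $3/(2R_0)$ of $s=n/R_0$, and
$\phi'''(s)=(12s^2-3)\jp s^{-7}$. If $s\le1/4$, then $T_n>0$ and so $b_n>0$. For
$s\ge1/4$ we have, uniformly as $R_0\to\infty$,
\[
|T_n|\le(12+o(1))R_0^{-3}\jp s^{-5},\quad
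w_{n+1}-w_{n-1}=(4+o(1))n^{-3},\quad S_n=(4+o(1))\phi(s).
\]
Hence $4n^3b_n\ge\phi(s)\big(16-24s^2\jp s^{-4}+o(1)\big)\ge9\phi(1/4)$ once $R_0$
is large. This proves the claim.

Fix one $R_0$ for both components. For large $\Lambda$, the operator
\begin{equation}\label{H2}
H=\Lambda w+w\,\Op\big(\phi(\xi/kR_0)\cos kx\big)\,w
\end{equation}
satisfies \eqref{goal} for the profile \eqref{baro}. It does so for nearby profiles
too. Indeed, modulo $S^{-4}$ its symbol is a scalar $h$ with $h_\xi\in S^{-3}$,
because $w\equiv(1-k^2K^{-2})I$ and $\phi'=\jp s^{-3}$. By \eqref{C}, the linear
map $(v,P)\mapsto\cC(H)$ is then continuous from $C^\infty$ to $S^{-3}$, and
\eqref{bdd} applies.

\begin{proposition}\label{long}
For each $\ell>2\pi/L_x$, the operator \eqref{H2} satisfies \eqref{goal} for all
profiles in a $C^\infty$ neighborhood of \eqref{baro}.
\end{proposition}

If lengths are rescaled by $k$, then $k$ appears only as a coefficient $k^{-2}$ of
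$N$ in $G$. A small change of $k$ thus changes $\cT$ by a small element of
$S^{-4}$. So, after rescaling, the neighborhoods in both propositions can be chosen
locally uniformly in $L_x$.

\section{Open sets of runaway solutions}

Assume (W). We begin with a decomposition that will also be used in section 7. By
\eqref{L} there is $k_0\ge k_*$ such that $(\cL r,r)\le-c\|r\|_1^2$ for all
$y$-independent $r$ with wavenumbers above $k_0$. Let $\Pi$ be the orthogonal
projection onto the space $X$ of $y$-independent elements of $\nH$ with wavenumbers
at most $k_0$. Then $X=E_*\oplus E_s$, where $E_s$ is the complementary
$\cL$-invariant subspace. We write
\[
q=p+r+u,\qquad p=\Pi q=p_*+p_s,\qquad u=\tilde q .
\]
With a bar denoting the average in $y$, the equations are
\begin{align}
\dot p&=\cL p-\Pi B(u,u),\qquad\dot r=\cL r-(1-\Pi)\overline{B(u,u)},\label{pr}\\
\dot u&=\cL u-B(p,u)-B(u,p)-\tilde{\mathcal N},\qquad
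\mathcal N=B(u,u)+B(r,u)+B(u,r).\label{u}
\end{align}
Give $X$ a Euclidean norm $|\cdot|$ in which $E_*\perp E_s$ and
\[
\langle\cL p_*,p_*\rangle=\sigma|p_*|^2,\qquad
\langle\cL p_s,p_s\rangle\le(\sigma-\delta_0)|p_s|^2
\]
for some $\delta_0>0$. The amplitude of the wave is $\alpha=|p_*|$. Since $X$
consists of trigonometric polynomials, $|\Pi B(u,u)|\le C\|u\|^2$. Also,
\[
|(B(u,r),u)|\le C\|\partial_yRu\|_{L^\infty_xL^2_y}\|r\|_1\|u\|\le C\|r\|_1\|u\|^2 .
\]
By \eqref{pr}, it follows that
\begin{equation}\label{rb}
r(t)\text{ is bounded in }\nH\text{ whenever }u(t)\text{ is}.
\end{equation}

For the rest of this section and the next, we assume one of the following.
\begin{itemize}
\item[(I)] Condition (C) holds and $L_y\le L_0:=2\pi/\ell_0$, where $\ell_0$ is
given by Proposition \ref{short} for the dominant wave.
\item[(II)] $k_*=2\pi/L_x$, $L_y<L_x$, and the dominant wave satisfies
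$|\hat\psi|\le\delta|\psi_b|$.
\end{itemize}
In (II), we choose $\delta=\delta(L_x,L_y)>0$ as follows. The profile \eqref{baro}
satisfies \eqref{crit}, so Proposition \ref{short} provides $\ell_0$ and a
neighborhood. Proposition \ref{long} provides a neighborhood for each of the
finitely many $\ell\in(2\pi/L_y)\mathbb N$ below $\ell_0$. We take $\delta$ so small
that a multiple of a translate of the wave has its profile in all of them. Neither
$L_0$ nor $\delta$ involves the linear terms of \eqref{model}, except that $L_0$
depends on the shape of the wave, and it does so locally uniformly.

Let $p$ lie in a narrow cone $|p_s|<\epsilon_0\alpha$. For $\ell\ge\ell_0$, let
$H_\ell$ be the operator \eqref{H} formed from $p/\alpha$. For $\ell<\ell_0$, which
occurs only in case (II), let $H_\ell$ be \eqref{H2} translated by the phase of
$p_*$. For $u=2\re\sum_{\ell>0}f_\ell(x)e^{i\ell y}$, define
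\[
H(p)u=2\re\sum_{\ell>0}(H_\ell f_\ell)e^{i\ell y}.
\]
This operator is symmetric and bounded on each $\nV^s$. It is smooth and
homogeneous of degree zero in $p$. Since $\cT$ is linear in $p$, \eqref{goal} gives
\begin{gather}
(Hu,u)\ge c\|u\|^2,\qquad\|D_p^jH\|_{\nH\to\nH}\le C\alpha^{-j}\quad(j=1,2),
\label{h1}\\
2\big(B(p,u)+B(u,p),Hu\big)\ge c\alpha\|u\|_{-3/2}^2 .\label{h2}
\end{gather}
By \eqref{c1}, $[H_\ell,K^{m-1}]\in S^{m-2}$. Together with \eqref{L} and
\eqref{bdd}, this gives
\begin{equation}\label{h3}
2(\cL u,Hu)\le-c\|u\|_{m-1}^2+C\|u\|_{m-1}\|u\|_{m-2}\le-c\|u\|_1^2+C\|u\|^2 .
\end{equation}

We set
\[
U=(H(p)u,u),\qquad V=U+\|r\|^2,\qquad\cD=\|u\|_1^2+\alpha\|u\|_{-3/2}^2 .
\]
Thus $V$ is comparable to $\|u\|^2+\|r\|^2$. Interpolation yields
\begin{equation}\label{interp}
\begin{aligned}
\|u\|^2&\le\|u\|_1^{6/5}\|u\|_{-3/2}^{4/5}\le\alpha^{-2/5}\cD,\\
\|u\|_{1/2}\|u\|_1&\le\|u\|_1^{9/5}\|u\|_{-3/2}^{1/5}\le\alpha^{-1/10}\cD .
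\end{aligned}
\end{equation}
We estimate the nonlinear terms by \eqref{B}, writing
$(B(u,r),Hu)=-(B(u,Hu),r)$. This gives
\[
|(\mathcal N,Hu)|+|(B(u,u),r)|\le CV^{1/2}\|u\|_{1/2}\|u\|_1
\le CV^{1/2}\alpha^{-1/10}\cD .
\]
Since $|\dot p|\le C(\alpha+V)$, the variation of $H(p)$ in time contributes at most
$C(1+V/\alpha)\|u\|^2$ to $\dot U$. Combining these bounds with
\eqref{pr}--\eqref{interp}, we find
\begin{equation}\label{dU}
\begin{aligned}
\dot U&\le-\Big(c-C(1+V/\alpha)\alpha^{-2/5}-CV^{1/2}\alpha^{-1/10}\Big)\cD,\\
\frac d{dt}\|r\|^2&\le-c\|r\|^2+CV^{1/2}\alpha^{-1/10}\cD .
\end{aligned}
\end{equation}

For a constant $b\ge1$, define on the cone
\begin{equation}\label{Phi}
\Phi(q)=\frac{b+V}{\alpha^{1/5}}+\frac{|p_s|^2}{\alpha^2},\qquad
\cO=\{\Phi<\epsilon\}.
\end{equation}
Here $\epsilon<\epsilon_0^2$ is small and independent of $b$. The set $\cO$ is open
in $\nH$. On it we have $\alpha\ge\epsilon^{-5}$ and $V\le\epsilon\alpha^{1/5}$. So
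for small $\epsilon$, \eqref{dU} gives
\begin{equation}\label{dV}
\dot U\le-c\cD\le-c\alpha^{2/5}U,\qquad\dot V\le0 .
\end{equation}
From \eqref{pr},
\begin{equation}\label{da}
\dot\alpha=\sigma\alpha+O(V),\qquad
\frac d{dt}\frac{|p_s|^2}{\alpha^2}\le-2\delta_0\frac{|p_s|^2}{\alpha^2}
+\frac{CV}\alpha .
\end{equation}
The first term of $\Phi$ therefore decays at a rate of at least $\sigma/6$. The
error $CV/\alpha$ is at most $C\alpha^{-4/5}$ times that term. We conclude that
\begin{equation}\label{dPhi}
\dot\Phi\le-c_1\Phi\quad\text{on }\cO,
\end{equation}
with $c_1>0$ independent of $b$.

A solution that enters $\cO$ thus stays there, and $\Phi\to0$ exponentially. In
particular $\alpha$ grows exponentially and $p_s=o(\alpha)$, while $V$ is bounded.
By \eqref{da}, $e^{-\sigma t}\alpha$ has a positive limit. By \eqref{pr}, the
derivative of $e^{-t\cL}p_*$ is $O(e^{-\sigma t})$, so $e^{-t\cL}p_*$ converges to
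some $w\ne0$. Finally, \eqref{dV} gives $\|u(t)\|\le C\exp(-ce^{2\sigma t/5})$.
Hence the solution runs away.

Conversely, if a solution runs away, then $V$ is bounded by \eqref{rb}, and
$\Phi\to0$. Thus $\cR=\bigcup_{t\ge0}S(t)^{-1}\cO$, which is open. It is also clear
from \eqref{Phi} that $\Phi(w+f)\le\epsilon/2$ if $w\in E_*$ is large and
$\|f\|\le c|w|^{1/10}$. We have arrived at our main result.

\begin{theorem}\label{main}
Let $m\ge2$, and assume \textup{(W)} and either \textup{(I)} or \textup{(II)}. Then
the set $\cR$ of data that run away is open in $\nH$. There are $c,C>0$ such that
\[
\cR\supset\{w+f:\ w\in E_*,\ f\in\nH,\ |w|\ge C,\ \|f\|\le c|w|^{1/10}\}.
\]
Along every solution starting in $\cR$, the energy and the heat flux are asymptotic
to positive multiples of $e^{2\sigma t}$, and
$\|\tilde q(t)\|\le C'\exp(-c'e^{2\sigma t/5})$ with constants $c',C'>0$ depending
on the solution.
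\end{theorem}

In particular, the bounded solutions are neither generic in the sense of Baire nor
of full measure for any measure that charges open sets. We now combine the theorem
with Propositions \ref{ex1} and \ref{ex2}.

\begin{corollary}\label{cor}
The hypotheses of Theorem \ref{main} hold in each of the following cases, and they
persist under small changes of $(\beta,\kappa_M,\kappa_T,\nu)$.
\begin{enumerate}
\item[(a)] $\kappa_M>0$ is arbitrary, $L_x$ lies outside a countable set,
$L_y\le L_0$, and $|\beta|+\kappa_T+\nu\le\eta_0$. The positive numbers $L_0$ and
$\eta_0$ depend only on $\kappa_M$, $L_x$ and $m$.
\item[(b)] $L_x>2\pi$ and $L_y<L_x$ are arbitrary, $\beta=\kappa_M=0$, $\kappa_T$
is large, and $\nu$ lies in a nonempty open interval depending on $\kappa_T$.
\item[(c)] The ratio $L_y/L_x<1$ is arbitrary, $L_x-2\pi$ is positive and small,
$\beta=\kappa_M=0$, and $\kappa_T$ and $\nu$ are small enough.
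\end{enumerate}
\end{corollary}

\begin{proof}
In (a), apply Proposition \ref{short} to the wave at $\beta=\kappa_T=\nu=0$. The
waves for nearby parameters lie in the same neighborhood. In (b), take
$\kappa_T>1/\delta$, and take $\nu$ slightly below the value for which
$\gamma(2\pi/L_x)=1$. In (c), $\delta$ is bounded below as $L_x\downarrow2\pi$, by
the remark at the end of section 4, whereas $\sqrt{1-k^2}/k\to0$.
\end{proof}

\section{Nonexistence of stationary measures}

We now add a random force:
\begin{equation}\label{sde}
dq=\big(\cL q-B(q,q)\big)dt+d\mathcal W,\qquad
\mathcal W(t)=\sum_{j\ge1}e_j\mathcal W_j(t).
\end{equation}
The $\mathcal W_j$ are independent Brownian motions, and we assume
\begin{equation}\label{na}
\sum_j\|e_j\|_{2m}^2<\infty,\qquad e_1\in E_*\setminus\{0\}.
\end{equation}
The noise may be arbitrarily weak, and all the other $e_j$ may vanish. Subtracting
$\mathcal W$, one solves \eqref{sde} path by path and obtains a strong Markov
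process with continuous paths in $\nH$, as for the Navier--Stokes equations
\cite{KS}. Let $\mathcal E$ be the event that $\|q(t)\|\to\infty$.

We apply It\^o's formula to $\Phi$. On $\cO$ we have $b+V\le\alpha^{1/5}$. By
\eqref{h1}, the first and second derivatives of $V$ are then bounded by
$C\alpha^{1/10}$ and $C$, and those of $\alpha^{-1/5}$ by $C\alpha^{-6/5}$ and
$C\alpha^{-11/5}$. The second derivative of $|p_s|^2/\alpha^2$ is $O(\alpha^{-2})$.
Hence
\[
\frac12\sum_jD^2\Phi[e_j,e_j]\le C\alpha^{-1/5}\le C\Phi/b ,
\]
with $C$ independent of $b$. Fix $b$ so large that $C/b\le c_1/2$. By \eqref{dPhi},
the process $e^{c_1t/2}\Phi(q(t))$, stopped on leaving $\cO$, is a nonnegative
supermartingale. If $\Phi(q(0))\le\epsilon/2$, the probability of ever leaving
$\cO$ is therefore at most $1/2$. On the event of never leaving, the
supermartingale converges, so $\Phi\to0$ and $\alpha\to\infty$. Thus
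\begin{equation}\label{half}
\mathbb P(\mathcal E)\ge\tfrac12\qquad\text{if }\Phi(q(0))\le\epsilon/2 .
\end{equation}

Next let $\|q(0)\|\le R_1$. The function $z=q-\mathcal W$ satisfies
$(B(q,q),z)=(B(q,\mathcal W),z)$, and so
\begin{equation}\label{z}
\frac d{dt}\|z\|^2\le C(1+\|\mathcal W\|_{2m})^4(1+\|z\|^2).
\end{equation}
Choose $\theta$ so large that $\Phi\le\epsilon/2$ on the ball of radius $R_1+2$
about $\theta e_1$. For $\tau>0$, consider the event that
$\mathcal W(t)-(t/\tau)\theta e_1$ has norm at most $1$ in both $\nH$ and
$\nV^{2m}$ for $0\le t\le\tau$. It has positive probability, because a centered
Gaussian measure charges every ball around a point of its Cameron--Martin space. On
this event $\|\mathcal W\|_{2m}$ has a bound independent of $\tau$. If $\tau$ is
small, \eqref{z} gives $\|z(\tau)\|\le R_1+1$, and hence
$\Phi(q(\tau))\le\epsilon/2$. By \eqref{half} and the Markov property,
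\begin{equation}\label{low}
\mathbb P(\mathcal E)\ge c(R_1)>0\qquad\text{for all }\|q(0)\|\le R_1 .
\end{equation}

Finally, start from any datum, and let $\tau_n$ be the first time $t\ge n$ at which
$\|q(t)\|\le R_1$. On the event $\{\liminf\|q(t)\|<R_1\}$ all the $\tau_n$ are
finite, and $\mathbb P(\mathcal E\mid\mathcal F_{\tau_n})\ge c(R_1)$ by
\eqref{low}. By L\'evy's zero-one law these conditional probabilities converge
almost surely to the indicator of $\mathcal E$, which vanishes on that event. So
the event is null, for every $R_1$. A stationary measure would then give zero mass
to every ball, by dominated convergence. This proves the following theorem.

\begin{theorem}\label{noise}
Under the hypotheses of Theorem \ref{main} and \eqref{na}, the solution of
\eqref{sde} satisfies $\|q(t)\|\to\infty$ almost surely, for every initial datum in
$\nH$. Equation \eqref{sde} has no stationary probability measure on $\nH$.
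\end{theorem}

\section{Wide domains}

In this section we assume only (W). We say that the dominant wave has a
\emph{secondary instability} if, for some $\ell\in(2\pi/L_y)\mathbb N$, its operator
$\cT$ has an eigenvalue with positive imaginary part. We first show that $\cR$ is
then meagre, and afterwards give conditions for such an instability.

Fix $w\in E_*$ with $|w|=1$. For each $\ell$, the operator $-i\ell\cT$ is bounded,
and its symmetric part $Y$ is compact, with norm $O(1/\ell)$. Its spectrum off the
imaginary axis therefore consists of isolated eigenvalues. Choose $\lambda_0>0$
smaller than the real part of one of these eigenvalues, and different from the real
parts of all of them, for all $\ell$. Put $\cS=-i\ell\cT-\lambda_0$.

For $\ell=0$ and for large $\ell$, we have $\re(-\cS)\ge\lambda_0/2$. For each of
the remaining $\ell$, let $\Pi_\pm$ be the spectral projections of $\cS$ for the
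right and left half-planes, and set
\[
F=4\int_0^\infty\Big(e^{-t\cS^*}\Pi_+^*|Y|\Pi_+e^{-t\cS}
-e^{t\cS^*}\Pi_-^*|Y|\Pi_-e^{t\cS}\Big)dt .
\]
This operator is compact and self-adjoint, and
$\re(F\cS)=2(\Pi_+^*|Y|\Pi_++\Pi_-^*|Y|\Pi_-)\ge|Y|$. Hence
$\re((F-I)\cS)\ge\lambda_0$. We may truncate $F$ to finitely many Fourier modes at
the cost of replacing $\lambda_0$ by $\lambda_0/2$ in this bound. Assembling the
wavenumbers, we obtain a symmetric operator $Q=F-I$ on $\nH$, where $F$ involves
only finitely many Fourier modes, such that
\begin{equation}\label{Q}
-\big(B(w,d)+B(d,w),Qd\big)\ge\lambda_0(Qd,d)+\tfrac{\lambda_0}2\|d\|^2 .
\end{equation}
Testing on an eigenvector of $\cS$ with eigenvalue in the right half-plane shows
that $(Qd,d)>0$ for some $d$.

Now let $w(t)$ be any nonzero solution in $E_*$. It is a growing wave that travels
at constant speed. Let $Q(t)$ be $Q$ translated along with it. For $M,T>0$ and a
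small $\epsilon$, let $\mathcal K$ be the closed set of data whose solutions satisfy
\[
|p(t)-w(t)|\le\epsilon|w(t)|,\qquad\|r(t)+u(t)\|\le M\qquad\text{for all }t\ge T .
\]
The difference $d$ of two such solutions $q^1,q^2$ solves
$\dot d=\cL d-B(q^1,d)-B(d,q^2)$. We estimate the terms of $\frac d{dt}(Qd,d)$.
\begin{itemize}
\item By \eqref{L}, $(\cL d,Qd)\ge c\|d\|_1^2-C\|d\|^2$. Also
$|(\dot Qd,d)|\le C\|d\|^2$.
\item The terms containing $p^j-w$ are $O(\epsilon|w|\|d\|^2)$. Here we use that
$X$ is finite-dimensional, that $(B(f,d),d)=0$, and that $F$ is smoothing.
\item By \eqref{B}, the terms containing $r^j+u^j$ are at most
\[
CM\|d\|_{1/2}\|d\|_1\le\tfrac c2\|d\|_1^2+CM^4\|d\|^2 .
\]
\end{itemize}
Fix $\epsilon$ small, independently of $w(t)$ and $M$, and then take $T$ large. By
\eqref{Q},
\[
\frac d{dt}(Qd,d)\ge2\lambda_0|w(t)|\,(Qd,d),\qquad t\ge T .
\]
If $(Qd,d)$ were positive at time $T$, it would grow faster than any exponential,
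whereas $\|d\|=O(e^{\sigma t})$. So $(Q(T)d(T),d(T))\le0$ for any two data in
$\mathcal K$.

Suppose that $\mathcal K$ has an interior point $q_0$. Then the form of $Q(T)$ is
nonpositive on the range of the derivative $DS(T)(q_0)$. But this range is dense.
Indeed, after time reversal the adjoint of the linearized equation has the form
$\dot z+\nu A^mGz=h$. The operator $A^mG$ is positive and self-adjoint, and
$\|h\|\le C(1+\|q\|_1)\|z\|_1$ with $\|q\|_1\in L^2(0,T)$. Such equations have the
backward uniqueness property \cite[Ch.~III, \S6]{T}, so the adjoint of $DS(T)(q_0)$
is injective. This contradiction shows that $\mathcal K$ is nowhere dense. By
\eqref{run} and \eqref{rb}, $\cR$ is covered by countably many such sets, with
$w(0)$ in a countable dense subset of $E_*$ and with integers $M$ and $T$. Hence
$\cR$ is meagre.

We turn to the existence of secondary instabilities, beginning with small $\ell$.
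We adapt the classical long-wave argument (see \cite{DH}). Consider a nonzero wave
of wavenumber $k$, and work on one period of it. For $\im\omega>0$, put
$V_i=v_i-\omega$ and $(Rf)_i=V_i\xi_i$. Since
$P_1=v_1''-\frac12(v_1-v_2)$ and $P_2=v_2''+\frac12(v_1-v_2)$, the equation
$\cT f=\omega f$ is equivalent to
\begin{equation}\label{weak}
\int\sum_iV_i^2(\xi_i'\eta_i'+\ell^2\xi_i\eta_i)
+\tfrac12V_1V_2(\xi_1-\xi_2)(\eta_1-\eta_2)\,dx=0\quad\text{for all }\eta\in H^1 .
\end{equation}
Split $H^1$ into the multiples of $(1,1)$ and the subspace $H_\circ^1$ on which
$\int(\xi_1+\xi_2)=0$. Divide the equation for $\eta=(1,1)$ by $\ell^2$. We obtain
a family of Fredholm operators that is analytic in $\omega$ and continuous in
$\ell\ge0$. At $\ell=0$ it is triangular. Its diagonal entries are the scalar
$\int(V_1^2+V_2^2)$ and the form \eqref{weak} on $H^1_\circ$.

Both entries are invertible when $\im\omega$ is large, since after division by
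$\omega^2$ the form tends to a coercive one. The points of non-invertibility are
therefore isolated. The scalar equals $\int(v_1^2+v_2^2)+4\pi\omega^2/k$, and it
vanishes at a point of the positive imaginary axis. By the operator version of
Rouch\'e's theorem \cite{GS}, an isolated point of non-invertibility persists under
perturbations that are small in norm. So $\cT$ has an eigenvalue with
$\im\omega>0$ for all small $\ell>0$. By compactness, the smallness required of
$\ell$ is uniform over all waves with $k$ in a compact subset of $(0,\infty)$. If
$\sup_k\sigma(k)>0$, the bounds of section 2 keep $k_*$ in such a subset as
$L_x\to\infty$.

For the profile \eqref{baro}, every $\ell<k$ is unstable, by the continued fraction
of Meshalkin and Sinai \cite{MS}. In the barotropic component we then have
$w_0<0<w_1\le w_n$ for $n\ne0$. The system \eqref{rec} has a solution
$e^{\lambda t}g_n$ with $\lambda>0$, square summable in $n$ and with
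$g_{-n}=(-1)^ng_n$, provided that
\[
\frac\lambda{2|w_0|}=\cfrac1{\lambda/w_1+\cfrac1{\lambda/w_2+\cdots}} .
\]
The right side is continuous and tends to zero as $\lambda\to\infty$. It stays away
from zero as $\lambda\to0$, by comparison with the fraction whose entries alternate
between $\lambda/w_1$ and $\lambda$. So there is a root. The resulting eigenvalue of
$\cT$ is isolated, and it persists for nearby profiles. We collect these facts.

\begin{theorem}\label{wide}
Assume \textup{(W)}. If the dominant wave has a secondary instability, then $\cR$
is meagre in $\nH$. This is the case in each of the following situations.
\begin{enumerate}
\item[(a)] $L_y\ge L_1$. For fixed $\beta,\kappa_M,\kappa_T,\nu$ and $m$, the
number $L_1$ remains bounded as $L_x\to\infty$, so all sufficiently large squares
satisfying \textup{(W)} are included.
\item[(b)] $k_*=2\pi/L_x$, $L_y>L_x$, and $|\hat\psi|\le\delta|\psi_b|$, where
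$\delta=\delta(L_x,L_y)>0$ is small enough.
\end{enumerate}
\end{theorem}

Part (b) shows that the condition $L_y<L_x$ in (II) cannot be replaced by
$L_y<\theta L_x$ for any $\theta>1$.

\section{Appendix: A weighted inequality}

The following lemma supplies the weights of section 4. It is what allows us to use
only the sign in \eqref{crit}, however small $Pv''$ may be.

\begin{lemma}\label{app}
For each $\mu\in(0,1]$ there are smooth odd functions $a_0,\chi_0$ on $\mathbb R$
such that $|a_0^{(j)}|\le C_j\jp s^{-j}$ and $|\chi_0^{(j)}|\le C_j\jp s^{-1-j}$ for
$j\ge0$, $a_0'\ge c\jp s^{-3}$, and
\[
W_0:=(a_0'\chi_0)'-a_0'\chi_0^2-\tfrac14a_0'''+2\mu\,sa_0\jp s^{-4}\ge c\jp s^{-3}.
\]
\end{lemma}

\begin{proof}
Let $\eta=\mu/4$, $g=2\log(1+\eta\jp s)$ and $h=\eta s\jp s^{-2}$. Define
\[
a_0(s)=\int_0^se^{-g},\qquad\chi_0=h-\tfrac12g' .
\]
Since $a_0'=(1+\eta\jp s)^{-2}$, the bounds on the derivatives hold. Using
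$a_0'''=a_0'(g'^2-g'')$, we compute
\[
W_0=a_0'\big(h'-h^2-\tfrac14g''\big)+2\mu\,sa_0\jp s^{-4}.
\]
We have $g''\le2\eta\jp s^{-3}$. Also $sa_0\ge s^2a_0'$, because $a_0'$ decreases
with $|s|$. Finally,
\[
h'-h^2+\mu s^2\jp s^{-4}=\frac{\eta+(\mu-\eta-\eta^2)s^2}{\jp s^4}\ge\eta\jp s^{-2}.
\]
Therefore $W_0\ge\frac\eta2a_0'\jp s^{-2}+\mu\,sa_0\jp s^{-4}$. The first term gives
the required bound for $|s|\le1$, and the second gives it for $|s|\ge1$.
\end{proof}

\end{document}
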